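\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathbb F}
\newcommand{\mE}{\mathbb E}
\newcommand{\fK}{\mathbf k}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[Schmidt and analytic ranks of trilinear forms]{A short proof that the Schmidt and analytic ranks of trilinear forms are proportional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every finite field the Schmidt rank of a trilinear form is at most three times its analytic rank. The proof takes about a page. Its tools are the formula for the dimension of a sum of two subspaces and Jensen's inequality.
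\end{abstract}
\maketitle

\section{Introduction}

The complexity of a multilinear form over a finite field can be measured algebraically, by the number of products needed to write it, or analytically, by the distribution of its values. Adiprasito, Kazhdan and Ziegler \cite{AKZ}, and independently Cohen and Moshkovitz \cite{CM}, showed that for trilinear forms the two measures agree up to a constant factor. Here we give a simpler proof, which yields the factor $3$ over all finite fields.

All vector spaces are finite-dimensional, and $\mE_{x\in X}$ denotes the average over a finite set $X$.

\begin{definition}
Let $\fK$ be a field, $d\geq 2$, and let $P:V_1\times\dots\times V_d\to\fK$ be multilinear.
\begin{enumerate}
\item The \emph{Schmidt rank} $r_\fK(P)$ is the least length of an expression $P=\sum_i Q_iR_i$ with $Q_i,R_i$ polynomials over $\fK$ of degree less than $d$.
\item The \emph{slice rank} $s_\fK(P)$ is the least length of such an expression in which each $Q_i$ is a linear form on one of the factors and $R_i$ is a multilinear form on the others.
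\item For $\fK=\mF_q$ the \emph{analytic rank} is $a_\fK(P):=-\log_q|\mE_x\psi(P(x))|$, where $x$ runs over $V_1\times\dots\times V_d$ and $\psi$ is a non-trivial additive character.
\end{enumerate}
\end{definition}

These notions come from the work of Schmidt on integer points \cite{S}, of Tao on cap sets \cite{T}, and of Gowers and Wolf on systems of linear forms \cite{GW}. We omit the subscript $\fK$ when the field is fixed.

\begin{remark}
Since $r(P)\leq s(P)$, an upper bound for the slice rank is also one for the Schmidt rank. In the other direction, $a(P)\leq s(P)$ (see \cite{Lo}), and $r(P)=s(P)$ for $d=3$ (see \cite{AKZ}). We do not use these last two facts.
\end{remark}

\begin{definition}
Let $\bZ_P$ be the variety of tuples $(v_2,\dots,v_d)$, with coordinates in the algebraic closure $\bar\fK$, for which the linear form $P(\cdot,v_2,\dots,v_d)$ is zero. It lies in an affine space of dimension $n:=\sum_{i\geq2}\dim V_i$, and we denote its codimension by $g(P)$.
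\end{definition}

We need two standard observations.

\begin{claim}\label{res}
If $P'$ is obtained from $P$ by restricting one of the variables to a subspace of codimension $c$, then $s(P)\leq s(P')+c$.
\end{claim}
\begin{proof}
In coordinates in which the subspace is $x_1=\dots=x_c=0$ we have $P=P'+\sum_{i=1}^c x_iR_i$, with $R_i$ multilinear on the other factors.
\end{proof}

\begin{lemma}\label{count}
If $\fK=\mF_q$ then $|\bZ_P(\mF_q)|=q^{\,n-a(P)}$.
\end{lemma}
\begin{proof}
The average of $\psi(P(v_1,\dots,v_d))$ over $v_1$ is $1$ if $(v_2,\dots,v_d)\in\bZ_P$ and $0$ otherwise.
\end{proof}

Our main result is the following.

\begin{theorem}\label{main}
For every finite field and every trilinear form $P$ over it,
\[ r(P)\leq s(P)\leq 3\,a(P). \]
\end{theorem}

The inequality $r(P)\leq 3a(P)$ is stated in \cite[Corollary 1.14]{AKZ}. As noted in \cite{MZ}, the argument given there does not reach the constant $3$. The earlier proofs for trilinear forms give the following bounds.
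\begin{enumerate}
\item The proof in \cite{AKZ} gives the constant $3/(1-\log_q3)$ for $q>3$, and the one in \cite{CM} gives $8.13$ for $q>2$. Both count points by B\'ezout's theorem, decompose $P$ over $\bar\mF_q$ using tangent spaces, and return to $\mF_q$ by a theorem of Derksen \cite{D} which rests on geometric invariant theory.
\item Lampert \cite{La} proved $s(P)\leq 5a(P)+4\log_q(a(P)+1)+29$ by elementary means. He combines a tail estimate with an argument of Haramaty and Shpilka \cite{HS}, which repeatedly halves the rank outside a growing exceptional set.
\item Moshkovitz and Zhu \cite[Corollary 1.5]{MZ} obtained the constant $3+2/(q-1)$, also by elementary means. They bound the slice rank by twice the rank of a matrix over a field of rational functions, and then estimate that rank by counting zeros of polynomials with multiplicities.
\end{enumerate}
Chen and Ye \cite{CY} have recently proved a linear bound for forms of every degree, by a much longer argument and with unspecified constants.

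The last step of our proof, an average over $\bZ_P(\mF_q)$, is due to Moshkovitz and Zhu (\cite[Lemma 6.2]{MZ}; see also \cite{MZ0,La}). The new step is Proposition \ref{avg}: the slice rank is at most twice the \emph{average} rank of the bilinear forms $P(\cdot,\cdot,w)$. As in \cite{F,HS,La}, we fix one of these forms and pass to its kernels. Those papers restrict to the left and the right kernel together. We restrict to each of them separately and add the two resulting estimates, and the induction then closes with no loss. No field extensions, polynomial identities or exceptional sets are needed.

In \cite{AKZ} the comparison of ranks is derived from a two-part statement about $g(P)$, which is Theorem 1.13 there. Our proof of Theorem \ref{main} bypasses it. In order to recover the result of \cite{AKZ} in full we also prove that statement, in a slightly stronger form.

\begin{theorem}\label{geom}\leavevmode
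\begin{enumerate}
\item Let $P$ be a multilinear form of degree $d$ over $\fK=\mF_q$, where $q\geq d$. If $r_{\bar\fK}(P)\leq D_d\,g(P)$ and $r_\fK(P)\leq\kappa_d\,r_{\bar\fK}(P)$ for some $D_d,\kappa_d>0$, then
\[ r_\fK(P)\leq\frac{D_d\kappa_d}{1-\log_q(d-1)}\,a_\fK(P). \]
\item If $P$ is a trilinear form over an algebraically closed field of any characteristic, then $r(P)\leq s(P)\leq 2g(P)$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{s2}. Theorem \ref{geom} is proved in Sections \ref{s3} and \ref{s4}, by shortened versions of known arguments which are credited there.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Linear algebra}
For a bilinear form $A$ on $U\times V$ we write $U_A\subset U$ and $V_A\subset V$ for its left and right kernels. Both have codimension $\rk A$. The next lemma is a form of Marsaglia's inequality for the rank of a sum \cite{M}.

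\begin{lemma}\label{lin}
Any two bilinear forms $A,B$ on $U\times V$ satisfy
\[ \rk B+\rk(A+B)\ \geq\ \rk A+\rk(B_{|U_A\times V})+\rk(B_{|U\times V_A}). \]
\end{lemma}

\begin{proof}
Regard the forms as linear maps $V\to U^\vee$, and put $X=\im B$ and $Y=\im(A+B)$. The left side equals $\dim(X+Y)+\dim(X\cap Y)$.

We have $X+Y=\im A+\im B$, and $\im A$ is the kernel of the restriction map $U^\vee\to (U_A)^\vee$. Hence $\dim(X+Y)=\rk A+\rk(B_{|U_A\times V})$. The maps $B$ and $A+B$ agree on $V_A$, so $X\cap Y$ contains $B(V_A)$, which has dimension $\rk(B_{|U\times V_A})$.
\end{proof}

\subsection{The average rank}
For a trilinear form $P:U\times V\times W\to\fK$ we consider the bilinear forms $P_w:=P(\cdot,\cdot,w)$ and $P^v:=P(\cdot,v,\cdot)$. When $\fK$ is finite we put $\rho(P):=\mE_{w\in W}\rk P_w$.

\begin{proposition}\label{avg}
Every trilinear form $P$ over a finite field satisfies $s(P)\leq2\rho(P)$.
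\end{proposition}

\begin{proof}
We use induction on $\dim U+\dim V$. If $P=0$ there is nothing to prove. Otherwise take any $w_0$ for which $A:=P_{w_0}$ has rank $j>0$, and let $P'$ and $P''$ be the restrictions of $P$ to $U_A\times V\times W$ and $U\times V_A\times W$.

Apply Lemma \ref{lin} with $B=P_w$, so that $A+B=P_{w_0+w}$, and average over $w\in W$. Since $w_0+w$ also runs over $W$, we get
\begin{equation}\label{rec}
2\rho(P)\geq j+\rho(P')+\rho(P'').
\end{equation}
By the induction hypothesis and Claim \ref{res}, each of $\rho(P')$ and $\rho(P'')$ is at least $(s(P)-j)/2$. So the right side of \eqref{rec} is at least $s(P)$.
\end{proof}

\subsection{End of the proof}
Let $Z:=\bZ_P(\mF_q)\subset V\times W$. Its fiber $Z_v$ over $v\in V$ is a subspace of $W$ of codimension $\rk P^v$. By Claim \ref{res} and Proposition \ref{avg}, applied to the restriction of $P$ to $U\times V\times Z_v$,
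\[ s(P)\leq\rk P^v+2\,\mE_{w\in Z_v}\rk P_w\qquad\text{for every }v\in V. \]
Averaging over $v$ with weights $|Z_v|/|Z|$ gives
\begin{equation}\label{sum}
s(P)\leq\mE_{(v,w)\in Z}\rk P^v+2\,\mE_{(v,w)\in Z}\rk P_w.
\end{equation}
Since $|Z_v|\,q^{\rk P^v}=|W|$ for every $v$, Lemma \ref{count} shows that
\[ \mE_{(v,w)\in Z}\,q^{\rk P^v}=\frac{|V|\,|W|}{|Z|}=q^{a(P)}. \]
By Jensen's inequality the first average in \eqref{sum} is at most $a(P)$. Exchanging the roles of $V$ and $W$, so is the second. Hence $s(P)\leq3a(P)$. \qed

\begin{remark}
For $P=xyz$ over $\mF_2$ both Proposition \ref{avg} and \eqref{sum} are equalities. In this example $s(P)=1$ and $a(P)=\log_2(4/3)$, so the constant in Theorem \ref{main} cannot be lowered to $2.4$. We do not know the best constant.
\end{remark}

\section{The rough bound and the proof of Theorem \ref{geom}(1)}\label{s3}

Let $K$ be an algebraically closed field. The degree of an irreducible closed subvariety $C\subset K^n$ is the degree of its projective closure. In particular $K^n$ and points have degree $1$. We use B\'ezout's theorem in the following form (see \cite[Theorems I.7.2 and I.7.7]{H}). If $\dim C\geq1$ and a polynomial $f$ is not identically zero on $C$, then the components of $C\cap\{f=0\}$ have dimension $\dim C-1$, and their degrees add up to at most $\deg f\cdot\deg C$.

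The next statement is the rough bound of \cite{AKZ}, which extends a bound of Hrushovski \cite{Hr}. In place of the generic linear combinations and the transcendental extension used in \cite{AKZ}, we cut one component at a time, in the manner of Heintz and Schnorr \cite{HeS}.

\begin{proposition}\label{rb}
Let $K=\bar\mF_q$, and let $X\subset K^n$ be a variety of dimension $m$ defined by polynomials of degree at most $e$, where $e\geq1$. Then the set $S:=X\cap\mF_q^n$ has at most $e^{n-m}q^m$ elements.
\end{proposition}

\begin{proof}
For $i=n,n-1,\dots,0$ we cover $S$ by a finite family of irreducible varieties of dimension $i$, starting from $K^n$. Let $C$ be a member of the family of dimension $i\geq1$. There is a polynomial $f$ which vanishes on $S$ but not identically on $C$. If $i>m$ we take one of the equations of $X$, since $C\not\subset X$. If $i\leq m$ we take one of the polynomials $x_l^q-x_l$, since $C$ is infinite.

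Replace each $C$ by the components of $C\cap\{f=0\}$. This multiplies the total degree by at most $e$ in each of the first $n-m$ steps, and by at most $q$ in each of the last $m$. We end with at most $e^{n-m}q^m$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}(1)]
Write $g=g(P)$. The equations of $\bZ_P$ have degree $d-1$, so Lemma \ref{count} and Proposition \ref{rb} give $q^{n-a(P)}\leq(d-1)^gq^{n-g}$. Thus $g\leq a(P)/(1-\log_q(d-1))$, while $r_\fK(P)\leq D_d\kappa_d\,g$ by assumption.
\end{proof}

\section{Proof of Theorem \ref{geom}(2)}\label{s4}

The idea is Schmidt's \cite{S}, as adapted in \cite{AKZ,CM}. Following \cite{CM} we work at an arbitrary point of a rank stratum, so generic points and smooth curves are not needed. We differentiate the minors directly, which also avoids the description of the ideal of a determinantal variety used in \cite{CM}.

We rely on two basic facts about dimension (see \cite[Chapters I and II]{Sh}). If all fibers of a morphism $X\to Y$ have dimension at most $m$, then $\dim X\leq\dim Y+m$. The Zariski tangent space of an irreducible variety $Y$ at any point has dimension at least $\dim Y$.

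\begin{proof}
Let $P:U\times V\times W\to\fK$ be trilinear, with $\fK$ algebraically closed, and write $g=g(P)$. The space $W$ is the union of finitely many locally closed sets $Y_j:=\{w\mid\rk P_w=j\}$, and the fibers of $\bZ_P$ over $Y_j$ have codimension $j$ in $V$. So for some $j$ there is an irreducible component $Y$ of $Y_j$ with $j+\codim_WY\leq g$.

Fix $w_0\in Y$, and choose bases $(e_\alpha)$ of $U$ and $(f_\beta)$ of $V$ in which $A:=P_{w_0}$ has the matrix $\left(\begin{smallmatrix}I_j&0\\0&0\end{smallmatrix}\right)$. For $\alpha,\beta>j$ let $\Delta_{\alpha\beta}(w)$ be the minor of $P_w$ with rows $1,\dots,j,\alpha$ and columns $1,\dots,j,\beta$. It vanishes on $Y$, and
\[ \Delta_{\alpha\beta}(w_0+tw)\equiv t\,P(e_\alpha,f_\beta,w)\pmod{t^2}. \]
Hence $P(e_\alpha,f_\beta,w)=0$ for all $w$ in the tangent space $T\subset W$ of $Y$ at $w_0$. In other words, $P$ vanishes on $U_A\times V_A\times T$. By Claim \ref{res},
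\[ s(P)\leq 2j+\codim_WT\leq2j+\codim_WY\leq2g.\qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ} Adiprasito, K., Kazhdan, D., Ziegler, T. {\em On the Schmidt and analytic ranks for trilinear forms}. arXiv:2102.03659.

\bibitem{CY} Chen, Q., Ye, K. {\em Partition rank and analytic rank over finite field}. arXiv:2611.30721.

\bibitem{CM} Cohen, A., Moshkovitz, G. {\em Structure vs.\ randomness for bilinear maps}. Discrete Analysis 2022:12.

\bibitem{D} Derksen, H. {\em The $G$-stable rank for tensors and the cap set problem}. Algebra Number Theory 16 (2022), 1071--1097.

\bibitem{F} Flanders, H. {\em On spaces of linear transformations with bounded rank}. J. London Math. Soc. 37 (1962), 10--16.

\bibitem{GW} Gowers, W. T., Wolf, J. {\em Linear forms and higher-degree uniformity for functions on $\mF_p^n$}. Geom. Funct. Anal. 21 (2011), 36--69.

\bibitem{HS} Haramaty, E., Shpilka, A. {\em On the structure of cubic and quartic polynomials}. Proc. STOC 2010, 331--340.

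\bibitem{H} Hartshorne, R. {\em Algebraic Geometry}. Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{HeS} Heintz, J., Schnorr, C.-P. {\em Testing polynomials which are easy to compute}. Proc. STOC 1980, 262--272.

\bibitem{Hr} Hrushovski, E. {\em The elementary theory of the Frobenius automorphisms}. arXiv:math/0406514.

\bibitem{La} Lampert, A. {\em Slice rank and analytic rank for trilinear forms}. Discrete Analysis 2025:25.

\bibitem{Lo} Lovett, S. {\em The analytic rank of tensors and its applications}. Discrete Analysis 2019:7.

\bibitem{M} Marsaglia, G. {\em Bounds for the rank of the sum of two matrices}. Mathematical Note, Boeing Scientific Research Laboratories, April 1964.

\bibitem{MZ0} Moshkovitz, G., Zhu, D. G. {\em Quasi-linear relation between partition and analytic rank}. arXiv:2211.05780.

\bibitem{MZ} Moshkovitz, G., Zhu, D. G. {\em Schur complements for tensors and multilinear commutative rank}. arXiv:2603.11038.

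\bibitem{S} Schmidt, W. M. {\em The density of integer points on homogeneous varieties}. Acta Math. 154 (1985), 243--296.

\bibitem{Sh} Shafarevich, I. R. {\em Basic Algebraic Geometry 1}. Third edition, Springer, 2013.

\bibitem{T} Tao, T. {\em A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}. Blog post, terrytao.wordpress.com, 18 May 2016.

\end{thebibliography}
\end{document}
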